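\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\an}{\mathfrak{an}}
\newcommand{\fsl}{\mathfrak{sl}(2,\mathbb{R})}

\title{A short computation of the de Rham cohomology\\
of the weak stable foliation of a hyperbolic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the results of Maruhashi and Tsutaya on the de Rham cohomology of the weak stable foliation of the geodesic flow of a closed hyperbolic surface. For every finite dimensional coefficient, the de Rham complex is shown to be the direct sum of an explicit finite dimensional subcomplex and a continuously contractible one. This gives their Hodge decompositions, including the cases they left open, and reduces the cohomology to a recursion between finitely many Fourier modes. Their answer to the problem of Haefliger and Li follows. The classification of unitary representations is not used.
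\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{What is proved in this paper}
Fix a torsion free cocompact lattice $\Gamma$ in $\PSL(2,\R)$. The quotient $P=\Gamma\backslash\PSL(2,\R)$ is the unit tangent bundle of the closed hyperbolic surface $\Sigma=P/\PSO(2)$, whose genus we call $g$. The matrices
\[
X=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad [X,U]=U,
\]
span a subalgebra $\an$ of $\fsl$. As vector fields on $P$ they generate the geodesic flow and a horocycle flow, and they frame the weak stable foliation $\F$.

A finite dimensional representation $V$ of $\an$ defines a complex $C^*(V)$ of smooth $V$-valued leafwise forms, recalled in Section \ref{sec:complex}. Its cohomology is $H^*(\F;V)$, and we put $h^i(V)=\dim H^i(\F;V)$. For $s\in\C$, let $\C(s)$ be the one dimensional representation on which $X$ acts by $s$ and $U$ by $0$. The representation $\C_\lambda$ of \cite{MT} is $\C(\sqrt2\lambda)$. Let $\Delta_\Sigma\geq0$ be the Laplacian of $\Sigma$ and put $m_\nu=\dim\ker(\Delta_\Sigma-\nu)$ for $\nu\in\C$.

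Matsumoto and Mitsumatsu \cite{MM} found $H^1(\F;\R)$. The following complete computation is due to Maruhashi and Tsutaya \cite{MT}.

\begin{thm}\label{thm:coh}
The dimensions of $H^i(\F;V)$ are as follows, where $\an$ and $\fsl$ carry the adjoint action.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
V&h^0&h^1&h^2\\\hline
\C(s),\ s\notin\Z_{\leq0}&0&m_{s(1-s)}&m_{s(1-s)}\\
\C(0)&1&2g+1&2g\\
\C(-n),\ n\in\Z_{\geq1}&0&2(2n+1)(g-1)&2(2n+1)(g-1)\\
\an\otimes\C&0&2g&2g\\
\fsl\otimes\C&0&8g-6&8g-6
\end{array}
\]
The same numbers are the real dimensions for the real coefficients $\R(s)$ with $s\in\R$, $\an$ and $\fsl$.
\end{thm}

They also constructed Hodge decompositions for $V=\an\otimes\C$, and for $V=\C(s)$ when $s(1-s)$ is not a nonzero eigenvalue of $\Delta_\Sigma$. Our argument needs no restriction on $V$.

\begin{thm}\label{thm:hodge}
For every finite dimensional complex representation $V$ of $\an$, there is a continuous linear operator $\delta$ of degree $-1$ on $C^*(V)$ with $\delta^2=0$ such that $\Delta=d\delta+\delta d$ has finite dimensional kernel and
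\begin{gather*}
C^*(V)=\ker\Delta\oplus\im d\oplus\im\delta,\\
\ker d=\ker\Delta\oplus\im d,\qquad \ker\delta=\ker\Delta\oplus\im\delta,\\
\ker\Delta=\ker d\cap\ker\delta,\qquad \im\Delta=\im d\oplus\im\delta.
\end{gather*}
\end{thm}

\subsection{How the proof works}
We expand functions on $P$ in joint eigenfunctions of the Casimir operator $\Omega$ and of the rotation of the fibers, and remove two contractible pieces from $C^*(V)$.
\begin{enumerate}
\item Where $|\Omega|$ is large, a homotopy formula contracts the complex.
\item Where $|\Omega|$ is bounded and the Fourier mode is high, one component of $d$ is a triangular operator. A telescoping estimate shows that it is invertible.
\end{enumerate}
What remains is a finite dimensional complex of Euler characteristic zero. Theorem \ref{thm:hodge} is then immediate. For Theorem \ref{thm:coh} only $H^0$ and $H^2$ have to be found. The outside results needed for these two theorems are the spectral theorem for an elliptic operator on a closed manifold, Lie's theorem and the Riemann--Roch theorem.

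The formula in the first step is a variant of one in \cite{MT}. That paper goes on to use the classification of the irreducible unitary representations, their multiplicities in $L^2(P)$, the theorem of Flaminio and Forni \cite{FF} on horocycle invariant distributions, Hochschild--Serre spectral sequences, and a separate homotopy for each exceptional summand that it decomposes. The second step and the Euler characteristic replace all of these. Mori \cite{Mori} gave another proof for trivial coefficients, and found the ring structure, by solving and estimating equations for Fourier coefficients in each type of irreducible representation.

Since $\F$ is the suspension of the action of $\Gamma$ on the circle, $H^*(\F;\C(s))$ is also the cohomology of $\Gamma$ with values in a smooth principal series. Bunke and Olbrich \cite{BO} studied such groups using the globalization theory of Harish-Chandra modules. Finite dimensionality and the vanishing of the Euler characteristic already appear in their work. Our second step is in the spirit of Casselman's comparison theorem between smooth and $\PSO(2)$-finite vectors, for which see also \cite{BO}. The raising and lowering operators and the identity \eqref{eq:energy} are those of Guillemin and Kazhdan \cite{GK}. The recursion \eqref{eq:rec} is a finite piece of the recursion for horocycle invariant resonant states used by Guillarmou, Hilgert and Weich \cite{GHW}. Everything we take from these papers is proved below.

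\subsection{An application}
A foliation is \emph{totally minimizable} if each smooth Riemannian metric along its leaves extends to a smooth metric of the ambient manifold in which all the leaves are minimal. Whether $\F$ has this property goes back to Haefliger and Li \cite{Haef,HL}. We recover the answer given in \cite{MT}.

\begin{thm}\label{thm:res}
Restriction of forms gives isomorphisms $H^i(P;\R)\simeq H^i(\F;\R)$ for $i=0,2$, and $\F$ is totally minimizable.
\end{thm}

The isomorphism in degree $2$ is also asserted in an earlier preprint of dos Santos \cite{dS}, which we do not use.

\subsection{Conventions}
We write $\E=C^\infty(P,\C)$, with the $C^\infty$ topology. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the $L^2$ product of an invariant volume, linear in the first variable, and to a fixed Hermitian product on $V$. A \emph{contraction} of a complex is a continuous linear operator $h$ of degree $-1$ with $dh+hd=\id$. An \emph{automorphism} is continuous with continuous inverse. Representations are complex unless stated otherwise.

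\section{The de Rham complex in a complex basis}\label{sec:complex}
Put
\[
Y=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Theta=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
K=-i\Theta,\qquad \eta_\pm=X\pm iY,
\]
and regard these as operators on $\E$. They satisfy
\begin{equation}\label{eq:comm}
K\eta_\pm=\eta_\pm(K\pm1),\qquad [\eta_+,\eta_-]=2K.
\end{equation}
The Casimir operator
\begin{equation}\label{eq:cas}
\Omega=X^2+Y^2-\Theta^2=\eta_\mp\eta_\pm+K(K\pm1)
\end{equation}
commutes with $\fsl$. Elements of $\fsl$ preserve the volume, so $K$ and $\Omega$ are symmetric and the formal adjoint of $\eta_\pm$ is $-\eta_\mp$.

As $U=Y+\Theta$, a basis of $\an\otimes\C$ is given by
\[
Z_\pm=X\pm iU=\eta_\pm\mp K,\qquad [Z_+,Z_-]=Z_--Z_+.
\]
Let $\rho\colon\an\to\End(V)$ be a finite dimensional representation. By definition, $C^*(V)$ is the leafwise de Rham complex of the flat partial connection which differentiates a section in $\E\otimes V$ along $Z\in\an$ by $Z\otimes1+1\otimes\rho(Z)$. The derivatives along $Z_\pm$ are therefore
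\[
\nabla_\pm=\eta_\pm\mp K+\rho(Z_\pm).
\]
Here and below $\eta_\pm$, $K$ and $\Omega$ act on the factor $\E$ only. Record a $1$-form by its values $(a,b)$ on $Z_+,Z_-$, and a $2$-form by its value $c$ on $(Z_+,Z_-)$. Then $C^*(V)$ becomes
\begin{equation}\label{eq:d}
\begin{gathered}
\E\otimes V\xrightarrow{\ d\ }(\E\otimes V)\oplus(\E\otimes V)\xrightarrow{\ d\ }\E\otimes V,\\
df=(\nabla_+f,\nabla_-f),\qquad d(a,b)=(\nabla_+-1)b-(\nabla_--1)a.
\end{gathered}
\end{equation}
For an $\fsl$-invariant subspace $M\subset\E$, let $C^*(M;V)$ be the subcomplex with $M$ in place of $\E$.

By Lie's theorem, $V$ has a basis in which $\rho$ is upper triangular. Let $s_1,\dots,s_r$ be the diagonal entries of $\rho(X)$. The diagonal of $\rho(U)=[\rho(X),\rho(U)]$ is zero, so $s_1,\dots,s_r$ are also the diagonal entries of $\rho(Z_\pm)$.

\section{Preparation from Fourier analysis}
\subsection{Fourier modes}
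The flow of $\Theta$ rotates the fibers of $P\to\Sigma$ with period $2\pi$. Thus each $f\in\E$ is an orthogonal sum $\sum_{k\in\Z}f_k$ of \emph{modes} $f_k\in\E_k=\ker(K-k)$, and $\eta_\pm\E_k\subset\E_{k\pm1}$. For $f\in\E_k$, \eqref{eq:cas} gives
\begin{equation}\label{eq:norm}
\|\eta_\pm f\|^2=k(k\pm1)\|f\|^2-\langle\Omega f,f\rangle,
\end{equation}
and hence
\begin{equation}\label{eq:energy}
\|\eta_+f\|^2=\|\eta_-f\|^2+2k\|f\|^2.
\end{equation}
The next lemma is classical.

\begin{lem}\label{lem:classical}
On $\E_0=C^\infty(\Sigma,\C)$ we have $\Omega=-\Delta_\Sigma$. For $k\geq1$, the kernels of $\eta_-$ on $\E_k$ and of $\eta_+$ on $\E_{-k}$ have dimension $g$ if $k=1$, and $(2k-1)(g-1)$ if $k\geq2$.
\end{lem}

\begin{proof}
Use the coordinates $q=e^{xU}e^{(\log y)X}e^{\theta\Theta}$ on $\PSL(2,\R)$ and put $z=x+iy$. The M\"obius map $q$ sends $i$ to $z$ with derivative $ye^{i\theta}$. So the elements of $\E_k$ are the functions $f=(ye^{i\theta})^k\phi(z)$ for which $\phi\,dz^k$ is smooth and $\Gamma$-invariant.

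Along $\theta=0$ we have $X=y\partial_y$ and $U=y\partial_x$, that is, $Z_+=2iy\partial_z$ and $Z_-=-2iy\partial_{\bar z}$. A mode is determined by its values on $\theta=0$. Therefore
\[
\eta_-f=(Z_--k)f=-2iy^{k+1}e^{i(k-1)\theta}\partial_{\bar z}\phi,
\]
and $\eta_+f=2iye^{i\theta}\partial_z\phi$ when $k=0$. On $\E_0$ this gives $\Omega=\eta_-\eta_+=4y^2\partial_z\partial_{\bar z}=-\Delta_\Sigma$. It also identifies the kernel of $\eta_-$ on $\E_k$ with the holomorphic $k$-differentials on $\Sigma$, which the Riemann--Roch theorem counts. Complex conjugation maps this kernel onto that of $\eta_+$ on $\E_{-k}$.
\end{proof}

\subsection{Cutting the spectrum of the Casimir operator}
The operator
\[
D=1+2K^2-\Omega=1-X^2-Y^2-\Theta^2
\]
is elliptic, symmetric and at least $1$, and it commutes with $K$. So $L^2(P)$ has an orthonormal basis of smooth joint eigenfunctions of $K$ and $\Omega$ whose $D$-eigenvalues tend to infinity. The space $\E$ consists of those expansions in this basis for which all the norms $\|D^mf\|$ are finite, and these norms define its topology.

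Given $R>0$, let $M$ be the closed span in $\E$ of the basis vectors with $\Omega$-eigenvalue in $[-R,R]$, and let $M'$ be the closed span of the others. Then $\E=M\oplus M'$ is a topological direct sum. Both summands are $\fsl$-invariant, because $\fsl$ commutes with $\Omega$. Put $M_k=M\cap\E_k$.

\begin{lem}\label{lem:cut}
\begin{enumerate}
\item If $\mu\in\C$ and $|\mu|<R$, then $\Omega-\mu$ is an automorphism of $M'$.
\item Each $M_k$ is finite dimensional, and $\|\eta_\pm f\|\leq(|k|+1+\sqrt R)\|f\|$ for $f\in M_k$.
\item $M$ consists of the sums $f=\sum_kf_k$ with $f_k\in M_k$ for which all the norms
\[
\|f\|_m=\sup_k\,(1+|k|)^m\|f_k\|\qquad(m\geq0)
\]
are finite, and these norms define its topology.
\end{enumerate}
\end{lem}

\begin{proof}
On $M'$ the eigenvalues of $\Omega-\mu$ have modulus at least $R-|\mu|$, which gives (1). The eigenvalues of $D$ on $M_k$ are at least $1$ and lie within $R$ of $1+2k^2$. So there are finitely many of them, counted with multiplicity, and they are comparable to $(1+|k|)^2$ uniformly in $k$. This gives (3) and the first half of (2). The second half follows from \eqref{eq:norm}.
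\end{proof}

\section{Hodge decomposition of $C^*(V)$}\label{sec:hodge}
Throughout this section we fix $V$, a real number $R$ and an integer $n\geq0$ such that, for all $j$,
\begin{equation}\label{eq:choice}
R>|s_j(s_j-1)|,\qquad k+s_j\neq0\ \text{ for all integers }k>n.
\end{equation}

\subsection{Large Casimir eigenvalues}
\begin{lem}\label{lem:casimir}
On $C^*(\C(s))$, the operator $h_s$ of degree $-1$ defined by
\[
h_s(a,b)=\eta_-a+(K+1-s)b,\qquad h_sc=\bigl((s-K)c,\ \eta_-c\bigr)
\]
satisfies $dh_s+h_sd=\Omega-s(s-1)$.
\end{lem}

\begin{proof}
By \eqref{eq:cas}, the operator $T=\Omega-s(s-1)$ can be written as
\[
T=\eta_-\eta_++(K+s)(K+1-s)=\eta_+\eta_-+(K-s)(K+s-1).
\]
In degrees $0$, $1$ and $2$ the assertion reads
\begin{gather*}
\eta_-\nabla_++(K+1-s)\nabla_-=T,\\
\begin{pmatrix}\nabla_+\\\nabla_-\end{pmatrix}
\begin{pmatrix}\eta_-&K+1-s\end{pmatrix}
+\begin{pmatrix}s-K\\\eta_-\end{pmatrix}
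\begin{pmatrix}1-\nabla_-&\nabla_+-1\end{pmatrix}
=\begin{pmatrix}T&0\\0&T\end{pmatrix},\\
(1-\nabla_-)(s-K)+(\nabla_+-1)\eta_-=T.
\end{gather*}
Substitute $\nabla_\pm=\eta_\pm\mp K+s$. In every entry the terms linear in $\eta_\pm$ cancel by \eqref{eq:comm}. What is left is zero in the two off-diagonal entries, and one of the two expressions for $T$ in the others.
\end{proof}

\begin{cor}\label{cor:large}
The complex $C^*(M';V)$ has a contraction.
\end{cor}

\begin{proof}
In the triangular basis of $V$, let $h$ be diagonal with entries $h_{s_1},\dots,h_{s_r}$. Then $T=dh+hd$ is upper triangular, with continuous entries and with diagonal entries $\Omega-s_j(s_j-1)$. By Lemma \ref{lem:cut}(1) it is an automorphism of $C^*(M';V)$. It commutes with $d$, so $hT^{-1}$ is a contraction.
\end{proof}

\subsection{High Fourier modes}
For a set $I$ of integers, let $W_I$ be the space of elements of $M\otimes V$ whose modes vanish outside $I$. The following lemma contains the one estimate on which the proof rests.

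\begin{lem}\label{lem:tail}
Let $l\geq0$ be an integer and let $\sigma\in\End(V)$ be such that $k+\sigma$ is invertible for all integers $k>l$. Then
\[
(Bf)_k=\eta_-f_{k+1}+(k+\sigma)f_k\qquad(k>l)
\]
defines an automorphism $B$ of $W_{>l}$.
\end{lem}

\begin{proof}
The operator $B$ is continuous by Lemma \ref{lem:cut}. It is bijective on the dense subspace of finite sums of modes, since there the equation $Bf=b$ is solved uniquely from the top mode downwards by
\[
f_k=(k+\sigma)^{-1}(b_k-\eta_-f_{k+1}).
\]
It suffices to show that this inverse is continuous. By Lemma \ref{lem:cut}(2),
\[
\|f_k\|\leq c_k\bigl(\|b_k\|+\|f_{k+1}\|\bigr),\qquad
c_k=(k+2+\sqrt R)\,\|(k+\sigma)^{-1}\|=1+O(1/k).
\]
For every sufficiently large $m$ we have $c_k\leq1+m/k\leq(1+1/k)^m$ for all $k>l$. Thus
\[
k^m\|f_k\|\leq(k+1)^m\|f_{k+1}\|+(k+1)^m\|b_k\|.
\]
Telescoping gives $k^m\|f_k\|\leq\sum_{j\geq k}(j+1)^m\|b_j\|\leq\|b\|_{m+2}$. Hence $\|f\|_m\leq2^m\|b\|_{m+2}$.
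\end{proof}

\subsection{Reduction to a finite dimensional subcomplex}
In terms of modes,
\begin{equation}\label{eq:modes}
(\nabla_\pm f)_k=\eta_\pm f_{k\mp1}+\bigl(\rho(Z_\pm)\mp k\bigr)f_k.
\end{equation}
So $\nabla_+$ can extend an interval of modes only by one step to the right, and $\nabla_-$ only by one step to the left. By \eqref{eq:d},
\[
\Sm:\qquad W_{[-n,n]}\longrightarrow W_{[-n,n+1]}\oplus W_{[-n-1,n]}\longrightarrow W_{[-n-1,n+1]}
\]
is a subcomplex of $C^*(V)$. It is finite dimensional by Lemma \ref{lem:cut}(2).

\begin{prop}\label{prop:main}
There is a topological direct sum of complexes $C^*(V)=\Sm\oplus\mathcal{C}$ in which $\mathcal{C}$ has a contraction.
\end{prop}

\begin{proof}
Identify $C^*(M;V)/\Sm$ with the space of the remaining modes. Its differential is $d$ followed by deletion of the modes in $\Sm$. By \eqref{eq:modes} it is the direct sum of the two complexes
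\begin{align*}
Q_+&:\quad W_{>n}\longrightarrow W_{>n+1}\oplus W_{>n}\longrightarrow W_{>n+1},\\
Q_-&:\quad W_{<-n}\longrightarrow W_{<-n}\oplus W_{<-n-1}\longrightarrow W_{<-n-1}.
\end{align*}
The differential of $Q_+$ has the form
\[
df=(Af,Bf),\qquad d(a,b)=A'b-B'a,\qquad A'B=B'A.
\]
Here $B$ and $B'$ are the operators of Lemma \ref{lem:tail} for $(l,\sigma)=(n,\rho(Z_-))$ and $(n+1,\rho(Z_-)-1)$. They are automorphisms by \eqref{eq:choice}. Put
\[
h(a,b)=B^{-1}b,\qquad hc=\bigl(-(B')^{-1}c,\ 0\bigr).
\]
Then $hdf=f$ and $dhc=c$, while $AB^{-1}=(B')^{-1}A'$ gives
\[
(dh+hd)(a,b)=(AB^{-1}b,\ b)+\bigl(a-(B')^{-1}A'b,\ 0\bigr)=(a,b).
\]
So $Q_+$ has a contraction. The same argument, including the proof of Lemma \ref{lem:tail}, applies to $Q_-$ after exchanging the subscripts $+$ and $-$, the modes $k$ and $-k$, and the components $a$ and $b$.

Together with Corollary \ref{cor:large}, this gives a contraction of
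\[
C^*(V)/\Sm=C^*(M';V)\oplus Q_+\oplus Q_-.
\]
View it as an operator $h$ on the orthogonal complement of $\Sm$ in $C^*(V)$, and extend it by zero on $\Sm$. Then $\pi=dh+hd$ is a continuous cochain map which vanishes on $\Sm$ and induces the identity of $C^*(V)/\Sm$. So $\pi$ is a projection with kernel $\Sm$, and $\mathcal{C}=\im\pi$ is isomorphic to $C^*(V)/\Sm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
On $\Sm$, let $\delta$ be the adjoint of $d$. The stated identities are then those of finite dimensional Hodge theory.

On $\mathcal{C}$, let $\delta=hdh$, where $h$ is a contraction. From $dh+hd=\id$ we get $dhd=d$ and $dh^2=h^2d$. Hence $d\delta+\delta d=\id$ and $\delta^2=hdh^2dh=0$. It follows that on $\mathcal{C}$ we have $\ker d=\im d$, $\ker\delta=\im\delta$, $\ker d\cap\ker\delta=0$ and $\mathcal{C}=\im d\oplus\im\delta$. Now take the direct sum.
\end{proof}

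\begin{cor}\label{cor:euler}
We have $H^*(\F;V)=H^*(\Sm)$ and $h^1(V)=h^0(V)+h^2(V)$. Moreover, $H^0(\F;V)$ consists of the constant functions with values in the invariant subspace $V^{\an}$.
\end{cor}

\begin{proof}
The first statement follows from Proposition \ref{prop:main}. The two intervals defining $\Sm^1$ have intersection $[-n,n]$ and union $[-n-1,n+1]$. So $\dim\Sm^1=\dim\Sm^0+\dim\Sm^2$, which gives the second.

Let $0\neq f\in\Sm^0$ and $df=0$. If $f_k$ is the highest nonzero mode, then $\eta_+f_k=0$ by \eqref{eq:modes}, so $k\leq0$ by \eqref{eq:energy}. In the same way the lowest nonzero mode has $k\geq0$. Thus $f=f_0$ is killed by $K$ and $\eta_\pm$, so it is constant. A constant is closed exactly when it lies in $V^{\an}$.
\end{proof}

\section{Computation of $H^*(\F;\C(s))$}\label{sec:line}
By Corollary \ref{cor:euler}, $h^0(\C(s))$ is $1$ if $s=0$ and $0$ otherwise, and it remains to find $H^2(\Sm)$. We identify it with the orthogonal complement of $d\Sm^1$ in $\Sm^2$.

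Put $t=\bar s$. For $u\in\Sm^2$, $b\in M_k$ and $a\in M_{k+1}$ we have
\begin{align*}
\langle(\nabla_+-1)b,u\rangle&=\langle b,\ -\eta_-u_{k+1}+(t-1-k)u_k\rangle,\\
\langle(\nabla_--1)a,u\rangle&=\langle a,\ -\eta_+u_k+(t+k)u_{k+1}\rangle.
\end{align*}
So $H^2(\Sm)$ is the space of families $u_k\in M_k$, $|k|\leq n+1$, such that
\begin{equation}\label{eq:rec}
\eta_-u_{k+1}=(t-1-k)u_k,\qquad \eta_+u_k=(t+k)u_{k+1}\qquad(-n-1\leq k\leq n).
\end{equation}

\subsection*{The case $s\notin\Z_{\leq0}$}
Here \eqref{eq:choice} allows $n=0$. The four equations \eqref{eq:rec} are
\[
u_{\pm1}=t^{-1}\eta_\pm u_0,\qquad \eta_\mp u_{\pm1}=(t-1)u_0.
\]
The first pair determines $u_{\pm1}$. By \eqref{eq:cas}, each equation of the second pair then says $\Omega u_0=t(t-1)u_0$. All solutions $u_0\in\E_0$ of this equation lie in $M$, because $R>|t(t-1)|$. By Lemma \ref{lem:classical}, and since the eigenvalues of $\Delta_\Sigma$ are real,
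\[
h^2(\C(s))=m_{t(1-t)}=m_{s(1-s)}.
\]
In particular $H^2(\F;\C(1))$ is one dimensional and is spanned by the constant $c=1$.

\subsection*{The case $s=-n$ with $n\in\Z_{\geq0}$}
This $n$ satisfies \eqref{eq:choice}. For $k=n$, the equations \eqref{eq:rec} are $\eta_-u_{n+1}=-(2n+1)u_n$ and $\eta_+u_n=0$. Hence
\[
(2n+1)\|u_n\|^2=-\langle\eta_-u_{n+1},u_n\rangle=\langle u_{n+1},\eta_+u_n\rangle=0.
\]
The first equation in \eqref{eq:rec}, whose coefficient $-(n+1+k)$ is nonzero for $k\geq-n$, now gives $u_k=0$ successively for $k=n-1,\dots,-n$. The only equations left are
\[
\eta_-u_{n+1}=0,\qquad \eta_+u_{-n-1}=0.
\]
Their solutions in $\E_{\pm(n+1)}$ have $\Omega$-eigenvalue $n(n+1)=s(s-1)$ by \eqref{eq:cas}, so they lie in $M$. By Lemma \ref{lem:classical},
\[
h^2(\C(0))=2g,\qquad h^2(\C(-n))=2(2n+1)(g-1)\quad(n\geq1).
\]

With $h^1=h^0+h^2$, this proves the first three rows of Theorem \ref{thm:coh}.

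\section{Computation of the restriction map}\label{sec:res}
Put $F=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, and let $\omega_X,\omega_U,\omega_F$ be the coframe of $P$ dual to $X,U,F$. Then $d\omega_F=\omega_X\wedge\omega_F$. The complex valued forms on $P$ that restrict to zero on the leaves are the products $\alpha\wedge\omega_F$, where $\alpha$ is a uniquely determined leafwise form. Writing $d_\F$ for the untwisted leafwise differential, we have
\[
d(\alpha\wedge\omega_F)=(d_\F\alpha+\omega_X\wedge\alpha)\wedge\omega_F.
\]
So the kernel of restriction is the shifted complex $C^{*-1}(\C(1))$. Restriction of forms is surjective, and the resulting long exact sequence ends with
\[
H^2(P;\C)\to H^2(\F;\C(0))\to H^2(\F;\C(1))\to H^3(P;\C)\to0.
\]
The last two spaces are one dimensional, so the map between them is bijective. Therefore the first map is surjective.

The circle bundle $P\to\Sigma$ has nonzero Euler number, so the Gysin sequence gives $\dim H^2(P;\C)=2g$. This equals $h^2(\C(0))$, and the first map is an isomorphism. In degree $0$ both cohomologies consist of the constants. The map over $\C$ is the complexification of the map over $\R$, so the first assertion of Theorem \ref{thm:res} follows.

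\section{Application: total minimizability of $\F$}
The remaining step is Matsumoto's \cite{Mat} use of the criterion of Rummler and Sullivan \cite{Ru,Su}. We include the argument.

Take a metric on $T\F$ and let $\omega$ be its area form, for the orientation given by $X,U$. By Section \ref{sec:res}, $\omega$ is the sum of the restriction of a closed $2$-form $\omega'$ on $P$ and a form $d_\F\beta$. Extend $\beta$ to a $1$-form $\tilde\beta$ on $P$. Then $\tilde\omega=\omega'+d\tilde\beta$ is closed and restricts to $\omega$.

The kernel of $\tilde\omega$ is a line field transverse to $\F$. Extend the metric to $P$ so that this line field is orthogonal to the leaves, and let $\nabla$ be the Levi-Civita connection. For a local oriented orthonormal frame $e_1,e_2$ of $T\F$ and a local unit normal field $\nu$,
\[
0=d\tilde\omega(\nu,e_1,e_2)=-\sum_{j}\langle[\nu,e_j],e_j\rangle=\sum_{j}\langle\nabla_{e_j}\nu,e_j\rangle,
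\]
where $\langle\cdot,\cdot\rangle$ now denotes the metric. Thus every leaf has zero mean curvature. This completes the proof of Theorem \ref{thm:res}.

\section{Computation of $H^*(\F;\an)$ and $H^*(\F;\fsl)$}
No nonzero element of $\fsl\otimes\C$ commutes with both $X$ and $U$. By Corollary \ref{cor:euler}, both coefficients therefore have $h^0=0$ and $h^1=h^2$. To find $h^2$ we use the same two coefficient sequences as \cite{MT},
\begin{gather*}
0\to\C(1)\to\an\otimes\C\to\C(0)\to0,\\
0\to\an\otimes\C\to\fsl\otimes\C\to\C(-1)\to0,
\end{gather*}
where $\C(1)$ is spanned by $U$.

The first sequence gives the exact sequence
\[
H^2(\F;\C(1))\to H^2(\F;\an\otimes\C)\to H^2(\F;\C(0))\to0.
\]
By Section \ref{sec:line}, the image of the first map is spanned by the class of the constant $1\otimes U$. This class is zero, since
\[
d(1\otimes X,\ 1\otimes X)=1\otimes[Z_+-Z_-,X]=-2i\,(1\otimes U).
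\]
So the second map is an isomorphism, and $h^2(\an\otimes\C)=2g$.

The second sequence gives the exact sequence
\[
H^1(\F;\C(-1))\xrightarrow{\ \partial\ }H^2(\F;\an\otimes\C)\to H^2(\F;\fsl\otimes\C)\to H^2(\F;\C(-1))\to0.
\]
The operator $\Omega$ commutes with $d$ and with all maps of coefficients, so it commutes with $\partial$. By Lemma \ref{lem:casimir} it acts on $H^*(\F;\C(s))$ as the scalar $s(s-1)$. It is thus $2$ on the source of $\partial$, and $0$ on the target $H^2(\F;\an\otimes\C)\simeq H^2(\F;\C(0))$. Hence $\partial=0$, and
\[
h^2(\fsl\otimes\C)=2g+6(g-1)=8g-6.
\]

Finally, for a real representation $V$ the complex $C^*(V\otimes\C)$ is the complexification of the complex of $V$-valued leafwise forms. This gives the statement on real coefficients and completes the proof of Theorem \ref{thm:coh}.

\end{document}
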